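# Level two Demazure characters from a two-term Pieri rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswal, Chari, Shereen and Wand defined symmetric polynomials $G_{\nu,\lambda}$ and identified $G_{0,\lambda}$ with a level two Demazure character. For "admissible" pairs $(\nu,\lambda)$ they proved that $G_{\nu,\lambda}$ is Schur positive and factorizes at $q=1$. We give a short proof of these results using Demazure operators and the $q$-Pascal rule. The proof does not need admissibility, so it establishes Schur positivity for all pairs, as those authors expected.

## 1. The theorem

Fix $N=n+1\ge2$ and let $\mathbb N=\{0,1,\dots\}$. A *partition* is a weakly decreasing element of $\mathbb N^N$. On $\mathbb Z^N$ we use the standard basis $\epsilon_i$ and the standard scalar product, and we put
$$\omega_i=\epsilon_1+\dots+\epsilon_i,\qquad \alpha_i=\epsilon_i-\epsilon_{i+1},\qquad d_i(\mu)=\mu_i-\mu_{i+1},\qquad |\mu|=\textstyle\sum_i\mu_i .$$
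Write $\mu\le\lambda$ if $\lambda-\mu\in\sum_i\mathbb N\alpha_i$. Let $P_\lambda=P_\lambda(z_1,\dots,z_N;q,0)$ be the specialized Macdonald polynomial.

For partitions $\mu\le\lambda$, write $\lambda-\mu=\sum_j\eta_j\alpha_j$, and let $\mu^{\rm odd}$ be the sum of the $\omega_j$ with $1\le j<N$ and $d_j(\mu)$ odd. Following [BCSW], put
$$p_\lambda^\mu=q^{\frac12\langle\lambda+\mu^{\rm odd},\,\lambda-\mu\rangle}\prod_{j=1}^{N-1}\begin{bmatrix}\eta_j+\lfloor d_j(\mu)/2\rfloor\\ \eta_j\end{bmatrix}_q .$$
This is a unitriangular matrix over $\mathbb Z[q]$. Let $(a_\lambda^\mu)$ be its inverse, and define
$$G_\lambda=\sum_{\mu\le\lambda}a_\lambda^\mu P_\mu,\qquad G_{\nu,\lambda}=\sum_{\mu\le\lambda}q^{\langle\lambda-\mu,\nu\rangle}a_\lambda^\mu P_{\mu+\nu}.$$
Thus $P_\lambda=\sum_\mu p_\lambda^\mu G_\mu$, $G_{\nu,0}=P_\nu$ and $G_{0,\lambda}=G_\lambda$. Setting $z_1\cdots z_N=1$ gives the $\mathfrak{sl}_N$ formulation of [BCSW].

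Let $D_\lambda$ be the graded character of the $\mathfrak{sl}_N$-stable level two Demazure module $D(2,\lambda)$.

**Theorem.** *For all partitions $\nu,\lambda$:*

1. $G_\lambda=D_\lambda$.
2. $G_{\nu,\lambda}\in\sum_\mu\mathbb N[q]\,D_\mu$. *In particular, $G_{\nu,\lambda}$ is Schur positive.*
3. $G_{\nu,\lambda}(z,1)=G_{\nu,0}(z,1)\,G_{0,\lambda}(z,1)$.

### Previous results

The main theorem of [BCSW] (their Theorem 1) gives Schur positivity and (3) for admissible pairs. Admissibility requires that all $d_j(\lambda)$ be even, or that $\nu$ have a restricted form supported to the left of the first odd $d_j(\lambda)$. That paper also proves (1), and remarks that Schur positivity seems likely to hold for all pairs.

Its proof introduces current algebra modules $M(\nu,\lambda)$ and three families of short exact sequences. Exactness rests on dimension formulas from four earlier works, including results of Brito and Chari [BC] on quantum affine algebras. The two transition matrices are then computed by nested inductions.

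The case $N=2$ of (1) is in [CSSW]. Demazure flags exist in general by work of Joseph and Naoi (see [Na] and [Ka]), but those results do not give the product formula. Khoroshkin and Makedonskyi [KM] recently gave a short derivation of the exact sequences when all $d_j(\lambda)$ are even, using a theorem of Dumanski on fusion products. I know of no proof of the full theorem of [BCSW] other than the original.

### What is new

The proof below uses no auxiliary modules, exact sequences, dimension counts, fusion products or quantum groups. Its only non-elementary inputs are the three classical results stated in §2. To my knowledge, (2) is new for non-admissible pairs. We neither use nor reprove the intermediate results of [BCSW] on the modules $M(\nu,\lambda)$.

Put $v=q^{-1}$. Let $L(\lambda)$ consist of the position of the first even entry of $\lambda$ and the position of the first odd entry, whichever exist. For certain difference operators $T_1$ and $U_m$, we show that both families $X=G$ and $X=D$ satisfy
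$$U_mX_\lambda=v^{\langle\lambda,\omega_m\rangle}X_{\lambda+2\omega_m}\qquad(1\le m<N),\tag{R1}$$
$$T_1X_\lambda=\sum_{a\in L(\lambda)}v^{\lfloor(\lambda_1+\lambda_a)/2\rfloor}X_{\lambda+\epsilon_a}.\tag{R2}$$
For $G$ these rules follow from the $q$-Pascal rule, which also gives positivity (§4). For $D$, rule (R1) is immediate and (R2) takes one induction (§5). Specializing to $q=1$ shows that the rules determine the family (§6).

## 2. Classical input

Let $A=\mathbb Z[v^{\pm1}]$ and $\Lambda=A[z_1,\dots,z_N]^{S_N}$. The $P_\lambda$ form an $A$-basis of $\Lambda$, and hence so do the $G_\lambda$. On Laurent polynomials define
$$\pi_if=\frac{z_if-z_{i+1}s_if}{z_i-z_{i+1}},\qquad\bar\pi_i=\pi_i-1,\qquad \rho f=f(z_2,\dots,z_N,vz_1),\qquad\Phi_k=z_1^k\rho,$$
where $s_i$ exchanges $z_i$ and $z_{i+1}$. The operator $\pi_i$ is a projection onto the $s_i$-invariants. Both families $\pi_i$ and $\bar\pi_i$ satisfy the braid relations. Directly from the definitions,
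$$\pi_iz_{i+1}=z_i\bar\pi_i,\qquad \bar\pi_iz_i=z_{i+1}\pi_i,\qquad \Phi_k\pi_i=\pi_{i+1}\Phi_k\ \ (i\le N-2),\qquad\rho^2\pi_{N-1}=\pi_1\rho^2.\tag{2.1}$$
The product of the $\pi_i$ along a reduced word for the longest permutation is Weyl's symmetrizer
$$\mathcal Sf=\sum_{w\in S_N}w\Big(f\prod_{i<j}\frac{z_i}{z_i-z_j}\Big).$$
It is $\Lambda$-linear, satisfies $\mathcal S\pi_i=\mathcal S$, and sends $z^\lambda$ to the Schur polynomial $s_\lambda$.

**Input 1: the Demazure character formula** [Ku, Ch. VIII]. Let $k\ge1$ and $\gamma\in\mathbb N^N$. Let $\xi$ be a weight of $\widehat{\mathfrak{sl}}_N$ whose Dynkin labels at the nodes $0,\dots,N-1$ are
$$(k-\gamma_1+\gamma_N,\ \gamma_1-\gamma_2,\ \dots,\ \gamma_{N-1}-\gamma_N).$$
It is an extremal weight of an integrable highest weight module of level $k$. The Demazure module generated by its weight vector under the affine Borel subalgebra has character $e^\xi F(e^{\alpha_0},\dots,e^{\alpha_{N-1}})$ for a polynomial $F$. Put
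$$E^k_\gamma=z^\gamma F(qz_N/z_1,\ z_1/z_2,\ \dots,\ z_{N-1}/z_N).$$
Then:

- **(E1)** $E^k_\gamma=z^\gamma$ if $\gamma$ is a partition with $\gamma_1-\gamma_N\le k$.
- **(E2)** $\pi_iE^k_\gamma=E^k_{s_i\gamma}$ if $\gamma_i\ge\gamma_{i+1}$.
- **(E3)** $\Phi_kE^k_\gamma=v^{\gamma_N}E^k_{(\gamma_N+k,\gamma_1,\dots,\gamma_{N-1})}$.

In (E1) the weight $\xi$ is dominant, and (E2) is the character formula. Rule (E3) is the rotation symmetry of the affine Dynkin diagram: the change of index rotates the labels, and $\rho$ rotates the arguments of $F$ in the same way.

For a partition $\lambda$ and $\gamma=(\lambda_N,\dots,\lambda_1)$, the module is the $\mathfrak{sl}_N$-stable module $D(k,\lambda)$. Its graded character $D^k_\lambda=E^k_{(\lambda_N,\dots,\lambda_1)}$ therefore lies in $\sum_{\mu\le\lambda}\mathbb N[q]s_\mu$. We have $D_\lambda=D^2_\lambda$.

**Input 2: Sanderson's theorem** [Sa]. We have $D^1_\lambda=P_\lambda$. This is also used in [BCSW].

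**Input 3: Macdonald's difference equations** [Ma, VI.3–4]. Let $\Gamma_i$ substitute $vz_i$ for $z_i$. Since $P_\lambda(z;q,t)=P_\lambda(z;q^{-1},t^{-1})$, the equations say that $P_\lambda(z;q,t)$ is an eigenfunction of
$$\sum_{|I|=m}\ \prod_{i\in I,\,j\notin I}\frac{z_i-tz_j}{z_i-z_j}\ \prod_{i\in I}\Gamma_i$$
with eigenvalue $t^{-\binom m2}e_m(v^{\lambda_1},v^{\lambda_2}t,\dots,v^{\lambda_N}t^{N-1})$. At $t=0$ this eigenvalue is $v^{\langle\lambda,\omega_m\rangle}$.

## 3. The difference operators

For $0\le m\le N$, $k\ge0$ and $f\in\Lambda$, put
$$M_{m,k}f=\mathcal S\,\Phi_k^mf=\mathcal S\big(z^{k\omega_m}\Gamma_1\cdots\Gamma_mf\big)=\sum_{|I|=m}\ \prod_{i\in I,\,j\notin I}\frac{z_i}{z_i-z_j}\ \prod_{i\in I}(z_i^k\Gamma_i)\,f .$$
The last equality follows by summing first over $S_m\times S_{N-m}$. These operators preserve $\Lambda$. Write
$$K_m=M_{m,0},\qquad T_m=M_{m,1},\qquad U_m=M_{m,2}.$$
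At $v=1$, the operator $M_{m,k}$ is multiplication by $s_{k\omega_m}$.

These are the operators of Di Francesco and Kedem [DK1], which generalize raising operators of Kirillov and Noumi. Lemma 2 is a case of their quantum $Q$-system. We include a short proof, using Cherednik's Gaussian twist (compare [Ch], [DK2]).

**Lemma 1.** *For $k\ge1$ we have $M_{m,k}D^k_\lambda=v^{\langle\lambda,\omega_m\rangle}D^k_{\lambda+k\omega_m}$. In particular, $D$ satisfies* (R1).

*Proof.* By (E3), $\Phi_k^mD^k_\lambda=v^{\lambda_1+\dots+\lambda_m}E^k_\gamma$, where $\gamma$ is a rearrangement of $\lambda+k\omega_m$. By (E2), applying $\mathcal S$ sorts $\gamma$ into increasing order. ∎

Put $\kappa(\lambda)=\sum_i\binom{\lambda_i}2$, so that $\kappa(\lambda+\nu)=\kappa(\lambda)+\kappa(\nu)+\langle\lambda,\nu\rangle$. Rescale the two bases:
$$\tilde P_\lambda=v^{\kappa(\lambda)}P_\lambda,\qquad\tilde G_\lambda=v^{\kappa(\lambda)}G_\lambda .$$
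Lemma 1 and Input 2 give $T_m\tilde P_\lambda=\tilde P_{\lambda+\omega_m}$, so the $T_m$ commute. For $\nu=\sum_{m=1}^N c_m\omega_m$ put $T^\nu=\prod_m T_m^{c_m}$. Then $T^\nu\tilde P_\lambda=\tilde P_{\lambda+\nu}$, and the definition of $G_{\nu,\lambda}$ becomes
$$T^\nu\tilde G_\lambda=v^{\kappa(\lambda+\nu)}G_{\nu,\lambda}.\tag{3.1}$$
At $v=1$, the operator $T^\nu$ is multiplication by $T^\nu1=G_{\nu,0}(z,1)$. **This proves part (3) of the Theorem.**

**Lemma 2.** *For $1\le m<N$,*
$$v^{m+\langle\lambda,\omega_m\rangle}\,U_m\tilde P_\lambda=\tilde P_{\lambda+2\omega_m}-\tilde P_{\lambda+2\omega_m-\alpha_m}.$$

*Proof.* Input 3 gives $K_a\tilde P_\lambda=v^{\langle\lambda,\omega_a\rangle}\tilde P_\lambda$. Hence $K_aT_m=v^{\langle\omega_a,\omega_m\rangle}T_mK_a$ on $\Lambda$.

Distinct monomials in the $\Gamma_i$ restrict to distinct ring homomorphisms $\Lambda\to\mathbb Q(v,z)$, as one sees on $e_1$. By Dedekind's lemma they are linearly independent over $\mathbb Q(v,z)$. So the identity holds in the ring of difference operators generated by $\mathbb Q(v,z)$ and the $\Gamma_i$. That ring has the automorphism fixing $\mathbb Q(v,z)$ and sending $\Gamma_i\mapsto z_i\Gamma_i$, which takes $M_{m,k}$ to $M_{m,k+1}$. Therefore
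$$T_aU_m=v^{\langle\omega_a,\omega_m\rangle}U_mT_a.\tag{3.2}$$

Next, $T_b1=e_b$. For $a\le b$,
$$T_ae_b=\sum_{r=0}^av^r\,\mathcal S\big(z^{\omega_a}e_r(z_1,\dots,z_a)\,e_{b-r}(z_{a+1},\dots,z_N)\big)=\sum_{r=0}^av^rs_{(2^r,1^{a+b-2r})}.$$
Here the $r$th terms vanish if $a+b-r>N$. Otherwise the argument of $\mathcal S$ is obtained from its dominant monomial by applying operators $\pi_i$ with $i\ne a$. Taking $(a,b)=(m,m)$ and $(m-1,m+1)$ gives
$$(T_m^2-T_{m-1}T_{m+1})1=v^ms_{2\omega_m}=v^mU_m1.$$
Apply $T^\lambda$, and use (3.2) and $\omega_{m-1}+\omega_{m+1}=2\omega_m-\alpha_m$. ∎

## 4. The polynomials $G_\lambda$ and the $q$-Pascal rule

Let $B(r,s)=\begin{bmatrix}r+s\\ r\end{bmatrix}_v$ for $r,s\ge0$, and let $B(r,s)=0$ otherwise. For all integer pairs $(r,s)\ne(0,0)$,
$$B(r,s)=B(r,s-1)+v^sB(r-1,s)=B(r-1,s)+v^rB(r,s-1).\tag{4.1}$$

Let $\phi_\mu(f)$ be the coefficient of $\tilde G_\mu$ in $f\in\Lambda$, and put $\phi_\mu=0$ if $\mu\in\mathbb Z^N$ is not a partition. In the definition of $p_\lambda^\mu$, use $\begin{bmatrix}r+s\\ r\end{bmatrix}_q=q^{rs}B(r,s)$. The exponent of $q$ becomes $\frac12\langle\lambda+\mu,\lambda-\mu\rangle=\kappa(\lambda)-\kappa(\mu)$, which the rescaling cancels. Thus
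$$\phi_\mu(\tilde P_\lambda)=\prod_{j=1}^{N-1}B\big(\langle\lambda-\mu,\omega_j\rangle,\ \lfloor d_j(\mu)/2\rfloor\big)\qquad\text{if }|\mu|=|\lambda|,\tag{4.2}$$
and $\phi_\mu(\tilde P_\lambda)=0$ if $|\mu|\neq|\lambda|$. Formula (4.2) holds for all $\mu\in\mathbb Z^N$ of the right size, because a nonzero product forces $\mu$ to be weakly decreasing with $\mu_N\ge\lambda_N\ge0$.

**Lemma 3.** *Let $\mu\in\mathbb Z^N$, $f\in\Lambda$ and $1\le i\le N$.*

(a) *If $i=N$, or if $d_i(\mu)$ is odd, then $\phi_\mu(T_if)=\phi_{\mu-\omega_i}(f)$.*

(b) *If $i<N$ and $d_i(\mu)$ is even, then*
$$\phi_\mu(T_if)=\phi_{\mu-\omega_i}(f)+v^{d_i(\mu)/2}\,\phi_{\mu+\omega_i}(T_{i-1}T_{i+1}f).$$

(c) *If $i<N$, then $\phi_\mu(U_if)=v^{i-\langle\mu,\omega_i\rangle}\phi_{\mu-2\omega_i}(f)$.*

*Proof.* We may take $f=\tilde P_\lambda$. In (a), the two products (4.2) are identical.

Put $\sigma=\lambda+\omega_i$ in (b) and $\sigma=\lambda+2\omega_i$ in (c). We may assume $|\mu|=|\sigma|$, since otherwise all terms vanish. Write $\sigma-\mu=\sum_j\eta_j\alpha_j$, with $\eta_0=\eta_N=0$. Let $r=\eta_i$ and $s=\lfloor d_i(\mu)/2\rfloor$. By Lemma 2, (c) is equivalent to
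$$\phi_\mu(\tilde P_\sigma)=\phi_\mu(\tilde P_{\sigma-\alpha_i})+v^r\phi_{\mu-2\omega_i}(\tilde P_\lambda).$$
In this identity, and likewise in (b), the three products (4.2) share all factors with $j\ne i$. Call their product $C$. Then (b) and (c) are, respectively, $C$ times the two rules (4.1).

It remains to exclude $(r,s)=(0,0)$ when $C\ne0$. If $C\ne0$ and $r=0$, then
$$d_i(\mu)=d_i(\sigma)+\eta_{i-1}+\eta_{i+1}\ge d_i(\sigma).$$
In (b), $d_i(\mu)$ is therefore even and at least $1$. In (c) it is at least $2$. In both cases $s\ge1$. ∎

**Corollary 4.** *$G_{\nu,\lambda}\in\sum_\mu\mathbb N[q]\,G_\mu$ for all $\nu,\lambda$.*

*Proof.* Fix $\lambda$ and put $c(\nu,\mu)=\phi_\mu(T^\nu\tilde G_\lambda)$. By triangularity, this vanishes unless $\mu\le\lambda+\nu$. We prove $c(\nu,\mu)\in\mathbb N[v^{\pm1}]$ by induction, first on the height of $\lambda+\nu-\mu$ and then on $|\nu|$.

We have $c(0,\mu)=\delta_{\lambda,\mu}$. If $\nu\ne0$, choose $i\ge1$ such that $\nu-\omega_i$ is a partition. By Lemma 3(a,b), $c(\nu,\mu)$ equals $c(\nu-\omega_i,\mu-\omega_i)$, possibly plus a power of $v$ times $c(\nu+\omega_i-\alpha_i,\mu+\omega_i)$. The first term has the same height and smaller $|\nu|$. The second has smaller height. This completes the induction.

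By (3.1), the coefficients of $G_{\nu,\lambda}$ in the basis $G_\mu$ lie in $\mathbb N[q^{\pm1}]$. By the definitions in §1 they also lie in $\mathbb Z[q]$. ∎

**Corollary 5.** *$G$ satisfies* (R1) *and* (R2).

*Proof.* Lemma 3(c) gives $U_m\tilde G_\lambda=v^{-m-\langle\lambda,\omega_m\rangle}\tilde G_{\lambda+2\omega_m}$. This is (R1), because $\kappa(\lambda+2\omega_m)-\kappa(\lambda)=m+2\langle\lambda,\omega_m\rangle$.

For (R2), fix $\mu$ and let $p$ be maximal with $\mu_1\equiv\dots\equiv\mu_p\pmod 2$. Put $c_i=\phi_{\mu+\omega_{i-1}}(T_if)$. Lemma 3(a) gives $c_p=\phi_{\mu-\epsilon_p}(f)$. For $i<p$, apply (b) at $i$ and then, if $i>1$, apply (a) at $i-1$. This gives
$$c_i=\phi_{\mu-\epsilon_i}(f)+v^{d_i(\mu)/2}c_{i+1}.$$
Hence
$$\phi_\mu(T_1f)=c_1=\sum_{a=1}^pv^{(\mu_1-\mu_a)/2}\phi_{\mu-\epsilon_a}(f).$$
For $f=\tilde G_\lambda$, the $a$th term survives only when $\mu=\lambda+\epsilon_a$. The condition $a\le p$ then says exactly that $a\in L(\lambda)$, and the exponent is $\lfloor(\lambda_1-\lambda_a)/2\rfloor$. Since $\kappa(\lambda+\epsilon_a)-\kappa(\lambda)=\lambda_a$, we obtain (R2). ∎

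## 5. The Pieri rule for Demazure characters

We extend (R2) to all $E_\gamma=E^2_\gamma$, so that it can be proved by induction. Define
$$Y_a=\pi_{a-1}\cdots\pi_1\,\Phi_1\,\bar\pi_{N-1}\cdots\bar\pi_a\quad(1\le a\le N),\qquad Z_j=\sum_{a\le j}Y_a+v\sum_{a>j}Y_a\quad(0\le j\le N).$$
The $Y_a$ are degenerate Cherednik operators with $\rho$ replaced by $z_1\rho$. The next lemma is modelled on the intertwining relations of Cherednik, Knop and Sahi (see [Ch]).

If $f$ is symmetric, then $Y_af=0$ for $a<N$, and $\Phi_1f$ is symmetric in $z_2,\dots,z_N$. Hence
$$Z_Nf=\pi_{N-1}\cdots\pi_1\Phi_1f=\mathcal S\Phi_1f=T_1f\qquad(f\in\Lambda).\tag{5.1}$$

**Lemma 6.** *We have*
$$Z_j\pi_i=\pi_iZ_j\ \ (j\ne i),\qquad Z_i\pi_i=\pi_iZ_{i-1},\qquad Z_{j+1}\Phi_2=\Phi_2Z_j\ \ (0\le j<N).$$

*Proof.* The braid relations give $(\pi_b\cdots\pi_c)\pi_{l+1}=\pi_l(\pi_b\cdots\pi_c)$ for $c\le l<b$, and likewise for the $\bar\pi$'s. Together with $\Phi_1\pi_l=\pi_{l+1}\Phi_1$, this shows that $\pi_i$ commutes with $Y_a$ for $a\ne i,i+1$.

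By definition, $Y_i=W\bar\pi_i$ and $Y_{i+1}=\pi_iW$ for the same operator $W$. Therefore
$$Y_i\pi_i=0,\qquad (Y_i+Y_{i+1})\pi_i=\pi_iW\pi_i=\pi_i(Y_i+Y_{i+1}).$$
The first relation follows, since $Y_i$ and $Y_{i+1}$ have equal coefficients in $Z_j$ for $j\ne i$. The second follows from $Z_i\pi_i=Z_{i-1}\pi_i$.

For the third, (2.1) gives
$$\pi_1\Phi_1\Phi_2=\pi_1z_1z_2^2\rho^2=z_1^2z_2\bar\pi_1\rho^2=\Phi_2\Phi_1\bar\pi_{N-1}.$$
So for $a<N$,
$$Y_{a+1}\Phi_2=\pi_a\cdots\pi_2\,(\pi_1\Phi_1\Phi_2)\,\bar\pi_{N-2}\cdots\bar\pi_a=\Phi_2Y_a .$$
Again by (2.1),
$$Y_1\Phi_2=\Phi_1\bar\pi_{N-1}\cdots\bar\pi_1z_1\Phi_1=\Phi_1z_NY_N=v\Phi_2Y_N .$$
Adding these identities with the coefficients of $Z_{j+1}$ gives the third relation. ∎

Call a position $a$ a *leader* of $\gamma\in\mathbb N^N$ if it holds the rightmost occurrence of the largest even entry or of the largest odd entry. For $0\le j\le N$ put
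$$h_j(\gamma)=\max(\gamma_1,\dots,\gamma_j,\ \gamma_{j+1}+2,\dots,\gamma_N+2).$$

**Proposition 7.** *For all $\gamma\in\mathbb N^N$ and $0\le j\le N$,*
$$Z_jE_\gamma=\sum_{a\text{ leader of }\gamma}v^{\lfloor(h_j(\gamma)+\gamma_a)/2\rfloor}E_{\gamma+\epsilon_a}.\tag{5.2}$$
*In particular, $D$ satisfies* (R2).

*Proof.* By (5.1), rule (R2) is the case $j=N$, $\gamma=(\lambda_N,\dots,\lambda_1)$.

Consider *swaps* $\gamma\mapsto s_i\gamma$ with $\gamma_i>\gamma_{i+1}$, and *rotations* $\gamma\mapsto(\gamma_N+2,\gamma_1,\dots,\gamma_{N-1})$. Every $\gamma$ arises by swaps from a partition. That partition is either some $\omega_b$ with $0\le b\le N$, or the rotation of a vector of smaller size. It therefore suffices to check (5.2) for $\omega_b$ and to show that both moves preserve it, for all $j$ simultaneously.

*Base case $\gamma=\omega_b$.* The leaders are the positions of the last $1$ and the last $0$. If $a$ is not a leader, then $\gamma_a=\gamma_{a+1}$, so $Y_az^\gamma=0$.

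Let $a$ be a leader. Then $\bar\pi_{N-1}\cdots\bar\pi_a$ moves the exponent $\gamma_a$ to the last position, because $\bar\pi_i(z_ig)=z_{i+1}g$ for $s_i$-invariant $g$. Applying $\Phi_1$ gives $v^{\gamma_a}z^\beta$, where
$$\beta=(\gamma_a+1,\gamma_1,\dots,\gamma_{a-1},\gamma_{a+1},\dots,\gamma_N).$$
By (E1), $z^\beta=E_\beta$. By (E2), it follows that $Y_aE_\gamma=v^{\gamma_a}E_{\gamma+\epsilon_a}$. Finally, $h_j(\gamma)-\gamma_a$ lies in $\{0,1\}$ if $a\le j$, and in $\{2,3\}$ if $a>j$. This proves (5.2).

*Swap $\gamma'=s_i\gamma$.* Put $j'=j$ if $j\ne i$, and $j'=i-1$ if $j=i$. By (E2) and Lemma 6,
$$Z_jE_{\gamma'}=\pi_iZ_{j'}E_\gamma .$$
Since $\gamma_i>\gamma_{i+1}$, we have $h_j(\gamma')=h_{j'}(\gamma)$, and $s_i$ carries the leaders of $\gamma$ to those of $\gamma'$. Also $(\gamma+\epsilon_a)_i\ge(\gamma+\epsilon_a)_{i+1}$ for every $a$, so $\pi_iE_{\gamma+\epsilon_a}=E_{\gamma'+\epsilon_{s_i(a)}}$. This gives (5.2) for $\gamma'$.

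*Rotation $\gamma'=(\gamma_N+2,\gamma_1,\dots,\gamma_{N-1})$.* For $0\le j<N$ we have $h_{j+1}(\gamma')=h_j(\gamma)$. By (E3) and Lemma 6,
$$Z_{j+1}E_{\gamma'}=v^{-\gamma_N}\Phi_2Z_jE_\gamma .$$
Put $a'=a+1$ for $a<N$, and $N'=1$. The map $a\mapsto a'$ carries the leaders of $\gamma$ to those of $\gamma'$, because for entries of equal parity $\gamma_N\ge\gamma_l$ is equivalent to $\gamma_N+2>\gamma_l$. By (E3),
$$v^{-\gamma_N}\Phi_2E_{\gamma+\epsilon_a}=v^{(\gamma'_{a'}-\gamma_a)/2}E_{\gamma'+\epsilon_{a'}}.$$
This gives (5.2) for $\gamma'$ and the indices $1,\dots,N$. The index $0$ follows from $Z_0=vZ_N$ and $h_0=h_N+2$. ∎

## 6. End of the proof

Define an $A$-linear map $\Delta:\Lambda\to\Lambda$ by $\Delta(G_\lambda)=D_\lambda-G_\lambda$. Both families satisfy (R1) and (R2), so $\Delta$ commutes with $T_1,U_1,\dots,U_{N-1}$. Also $\Delta(1)=0$, since $D_0=G_0=1$.

Suppose $\Delta\ne0$. Divide $\Delta$ by the largest power of $v-1$ that divides all its values, and then set $v=1$. The result is a nonzero additive endomorphism $\delta$ of the domain $\mathbb Z[e_1,\dots,e_N]$. It kills $1$, and it commutes with multiplication by
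$$e_1\qquad\text{and}\qquad s_{2\omega_m}=e_m^2-e_{m-1}e_{m+1}\quad(1\le m<N).$$
If $\delta$ commutes with $e_{m-1}$ and $e_m$, then it commutes with $e_{m-1}e_{m+1}$, and so
$$e_{m-1}\,\delta(e_{m+1}f)=\delta(e_{m-1}e_{m+1}f)=e_{m-1}e_{m+1}\,\delta(f).$$
Cancelling $e_{m-1}$ shows that $\delta$ commutes with $e_{m+1}$. Starting from $e_0=1$ and $e_1$, we find that $\delta$ commutes with every $e_m$. Then $\delta(f)=f\,\delta(1)=0$ for all $f$, a contradiction.

Hence $G_\lambda=D_\lambda$, which is part (1). Part (2) follows from Corollary 4, since each $D_\mu$ is the character of a nonnegatively graded $\mathfrak{sl}_N$-module. Part (3) was proved in §3. ∎

**Example.** Let $N=4$ and $\lambda=(3,2,1,0)$. The pair $(\omega_1,\lambda)$ is not admissible. Here $L(\lambda)=\{1,2\}$, so (3.1) and (R2) give
$$G_{\omega_1,\lambda}=D_{(4,2,1,0)}+q\,D_{(3,3,1,0)}.$$
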